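\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[ruled,linesnumbered]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\mb}{\mathbf}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathbb I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\bS}{\boldsymbol\Sigma}
\newcommand{\bT}{\boldsymbol\Theta}
\newcommand{\bX}{\boldsymbol\Xi}
\newcommand{\bP}{\boldsymbol\Psi}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\op}[1]{\|#1\|}
\newcommand{\fro}[1]{\|#1\|_{\rm F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
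\DeclareMathOperator{\sign}{sign}

\title{Inference after Clustering without Cluster Separation\\ for High-dimensional Discrete Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Features are routinely tested for differences between clusters that were estimated from the same data. Guarantees for this practice usually either require exact recovery of the clusters or replace the ordinary tests by ones tailored to a noise distribution. We show that neither is needed when features far outnumber subjects. Let an arbitrary clustering algorithm be applied to a Gaussian random projection of an $N\times J$ matrix of bounded data. We prove that, given the projection and all other features, a test outcome of probability $p$ for a feature of bounded leverage has probability essentially $p^{1\pm\epsilon}$, where $\epsilon$ is of order $\sqrt{N/J}$. In the degree-heterogeneous latent class model, the Benjamini--Hochberg procedure applied to ordinary Wald tests then has its nominal false discovery rate once $J\gg N\log^2J$. No assumption is made on the separation, number or sizes of the true classes. The threshold is sharp: below it, a nearest-centroid rule drives the false discovery rate to one. The tests also have the local power of an oracle that knows the labels, under a much weaker separation condition than was previously required for inference. The proof uses stochastic localization.
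\end{abstract}

\section{Introduction}\label{sec:intro}

A latent class analysis rarely ends with the estimated labels. The classes must be interpreted, and this is done by finding the items, genes or variants that distinguish them. The usual workflow clusters the subjects and then tests every feature as though the clusters had been given in advance. Such reuse of the data, known as double dipping, can severely inflate error rates \citep{gao,review}. Discrete data make the problem harder, because the noise is heteroskedastic and subjects differ in their overall response rates.

\citet{lcg} studied this workflow in their Degree-heterogeneous Latent Class Model (DhLCM). In that model, subject $i\in[N]$ has a class $s_i$ and a degree $\omega_i>0$, and its responses to the $J$ items are independent with
\begin{equation}\label{eq:model}
\Pp(R_{i,j}=1)=\omega_i\theta_{j,s_i}.
\end{equation}
Let $\Delta$ be the smallest distance between two columns of $\bT=(\theta_{j,k})$. For well-conditioned $\bT$, they obtain exact clustering when $\Delta^2/\theta_{\sf max}\gtrsim\sqrt{J/N}\log J$. Their inference results use exact clustering and the stronger condition $\Delta^2/\theta_{\sf max}\gtrsim(J/N)\log^3J$. They conclude that ordinary tests may be trusted when the labels can be recovered exactly.

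An analyst seldom knows that this is the case, and error control matters most when the clusters are weak or spurious. Two questions therefore remain. First, can ordinary tests be valid when the clustering is partly or entirely wrong? Second, how much separation do they need to be as powerful as tests based on the true labels?

Most work on the first question changes the test. Selective inference conditions on the clustering event, usually for a specified algorithm and Gaussian noise \citep{gao,chenwitten,chengao}. Count splitting, data fission and orthogonalization divide the information in each observation between clustering and testing \citep{neufeld,leiner,dharamshi}. Bounds based on privacy or mutual information apply to general algorithms \citep{dwork,rogers,russo,zrnic}, but they require the released summary to contain little information about the data being tested.

We keep the tests and randomize the input of the clustering algorithm. The algorithm receives a Gaussian random projection of the data, which we call the \emph{sketch}. Its effect on the Gram matrix is of no larger order than sampling noise. Our results are as follows.
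\begin{itemize}
\item \emph{A transfer theorem} (Theorem~\ref{thm:transfer}). Rare events for a single feature keep nearly their original probabilities after any clustering of the sketch. The theorem is nonasymptotic, applies to every test, and allows polytomous and locally dependent items.
\item \emph{Error control without separation} (Theorem~\ref{thm:fdr}). In the DhLCM, Wald tests with estimated labels and degrees have the nominal false discovery rate (FDR) when $J\gg N\log^2J$.
\item \emph{Sharpness} (Theorem~\ref{thm:lower}). When $N\le J\ll N\log^2J$, the FDR can tend to one.
\item \emph{Oracle power} (Theorem~\ref{thm:power}). For $J\le N^3$, oracle local power is attained when $\sigma_K^2(\bT)\gg\sqrt{J/N}$, with no bound on the condition number.
\end{itemize}
Thus the number of features per subject can protect against double dipping whatever the quality of the clustering. The results have two limitations. They use the sketch rather than the exact Gram matrix, and they assume that the average noise variance is bounded below, which excludes very sparse data.

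\medskip\noindent\textbf{Organization.}
Section~\ref{sec:model} describes the data and the sketch. Section~\ref{sec:alg} gives the procedure and the transfer theorem. Section~\ref{sec:inf} treats error control, its sharpness and power in the DhLCM. Section~\ref{sec:disc} lists open problems. All proofs are in the Supplementary Material.

\section{Discrete Data and Their Gaussian Sketch}\label{sec:model}

We write $[m]=\{1,\dots,m\}$, and $\op{\cdot}$, $\fro{\cdot}$, $\ip{\cdot}{\cdot}$ for the spectral or Euclidean norm, the Frobenius norm and the trace inner product. The matrices $\mb A_{:,\cJ}$ and $\mb A_{:,-\cJ}$ consist of the columns of $\mb A$ inside and outside $\cJ$. The integral of $g$ under $\mu$ is $\mu(g)$, and $\op{g}_{\psi_a(\mu)}=\inf\{u>0:\mu(e^{|g/u|^a})\le2\}$. The standard normal distribution function is $\Phi$, and $\bar\Phi=1-\Phi$.

The data form a matrix $\mb R\in[0,1]^{N\times J}$ with mean $\mb P$ and Gram matrix $\mb G=\mb R\mb R^\top$. Latent quantities such as classes and degrees are treated as fixed. The DhLCM is the binary case with $P_{i,j}=\omega_i\theta_{j,s_i}$, but no structure on $\mb P$ is needed before Section~\ref{sec:inf}.

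Let $\bX\in\R^{J\times d}$ have independent $N(0,1)$ entries, independent of $\mb R$. The sketch and its Gram matrix are
\[
\mb Y=\mb R\bX,\qquad \mb W=\mb Y\mb Y^\top/d .
\]
The matrix $\bX$ is discarded. A \emph{sketch-based} rule is any measurable function of $\mb Y$ and of independent auxiliary randomness. $K$-means, hierarchical clustering with Euclidean distances, nearest-neighbor graph methods and spectral clustering all depend on the data only through $\mb G$. So does the HeteroClustering algorithm of \citet{lcg}. Each becomes sketch-based when $\mb G$ is replaced by $\mb W$, which is an unbiased Wishart perturbation of $\mb G$.

This replacement costs little. By Lemma~\ref{lem:gram}, $\mb W$ approximates $\mb G$ with relative error $O(\sqrt{N/d})$ in the semidefinite order, while $\mb G$ approximates $\E\mb G$ with relative error $O(\sqrt{N/J})$. The main case is $d=J$. Letting $d/J$ grow slowly makes the first bound of smaller order than the second.

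\section{The Sketch-and-Test Algorithm and Its Analysis}\label{sec:alg}
\subsection{The Algorithm}

Algorithm~\ref{alg:main} produces a single clustering, to which all features contribute. Every feature is then tested on its original values. We write BH for the procedure of \citet{bh}.

\begin{algorithm}[ht]\footnotesize
\caption{Sketch-and-Test}\label{alg:main}
\KwData{Matrix $\mb R$, sketch dimension $d$, clustering rule, level $\alpha$}
\KwResult{Labels $\hat s$ and a set of discoveries}
\textbf{Sketch}: form $\mb Y=\mb R\bX$ and discard $\bX$\\
\textbf{Cluster}: compute $\hat s$ from $\mb Y$\\
\textbf{Test}: compute $p$-values from $\mb R$, treating $\hat s$ as fixed, and apply BH at level $\alpha$
\end{algorithm}

Some restriction on the clustering rule is unavoidable. A rule with access to $\mb R$ could split the subjects according to one item, and that item would be declared significant even in pure noise.

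\subsection{Technical Assumptions and Key Quantities}

\begin{assumption}[Local dependence]\label{as:ind}
The items are partitioned into blocks of size at most $b$. The vectors $\mb R_{i,\cJ}$, indexed by subjects $i$ and blocks $\cJ$, are independent.
\end{assumption}
\begin{assumption}[Nondegenerate noise]\label{as:var}
For a constant $c_0>0$, $\sum_{j}\Var(R_{i,j})\ge c_0J$ for every $i$.
\end{assumption}

The DhLCM has $b=1$. A polytomous item can be coded as a block of indicators. Under these assumptions,
\[
\bS:=\E\mb G=\mb P\mb P^\top+\mb D,\qquad \mb D\text{ diagonal},\quad c_0J\le D_{i,i}\le J .
\]
Define the \emph{leverage} of a block as
\[
L_\cJ:=1+J\sum_{j\in\cJ}\mb P_{:,j}^\top\bS^{-1}\mb P_{:,j}.
\]
Its average over blocks is at most $1+b\,\mathrm{rank}(\mb P)$. We shall see that it is automatically bounded for the null items of a DhLCM. In this section, $c,C>0$ depend only on $b$ and $c_0$.

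\subsection{Transfer of Rare Events}

\begin{theorem}\label{thm:transfer}
Suppose Assumptions \ref{as:ind}--\ref{as:var} hold, $\log J\le N\le d$ and $\sqrt{Nd}\le cJ$. Fix a block $\cJ$ and $h\ge\log J$. Let $\mathcal F$ be a fixed family of at most $e^h$ measurable $[0,1]$-valued functions of $\mb R_{:,\cJ}$, each with $\E f\ge e^{-h}$. Assume that
\[
\epsilon:=\frac{\sqrt{L_\cJ\,h\,d}}{J}\le c .
\]
Then, with probability at least $1-CJ^{-10}$,
\begin{equation}\label{eq:transfer}
\left|\log\frac{\E[f\mid\mb Y,\mb R_{:,-\cJ}]}{\E f}\right|\le C\epsilon\log\frac{e}{\E f}\qquad\text{for all }f\in\mathcal F .
\end{equation}
\end{theorem}

For clustering into a fixed number $K$ of groups, $\mathcal F$ consists of the rejection regions for all $K^N$ labelings. With $d=J$ and bounded leverage this gives $\epsilon\asymp\sqrt{N/J}$. Two features of \eqref{eq:transfer} matter for multiple testing. The bound is multiplicative, so it remains informative at level $\alpha/J$. It is also conditional on all other features, which removes the dependence between $p$-values that clustering creates.

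To state the consequence, let $\cS$ be a finite set of possible outputs, such as labelings or orderings. For each $a\in\cS$ and block $\cJ$, let $H_\cJ(a)$ be a hypothesis about the law of $\mb R_{:,\cJ}$. Let $p_\cJ(a)$ be a function of $\mb R_{:,\cJ}$ that is a valid $p$-value when $H_\cJ(a)$ is true. Let $L\ge1$ bound the leverage of every block for which some hypothesis is true.

\begin{corollary}\label{cor:general}
Suppose Assumptions \ref{as:ind}--\ref{as:var} hold, $\log J\le N\le d$, $\sqrt{Nd}\le cJ$ and $\alpha\ge1/J$. Assume $\epsilon:=\sqrt{Ld\log(J|\cS|)}/J\le c$. For every sketch-based $\hat a\in\cS$, BH applied to the $p_\cJ(\hat a)$ has FDR at most
\[
\alpha\exp(C\epsilon\log J)+CJ^{-9}
\]
for the hypotheses $H_\cJ(\hat a)$. The familywise error rate of the Bonferroni procedure obeys the same bound.
\end{corollary}

\begin{remark}
Unbounded counts are covered by sketching a clipped and rescaled version of the data that satisfies Assumptions \ref{as:ind}--\ref{as:var}. The tests may still use the raw counts: take $f$ to be the conditional probability of rejection given the clipped block.
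\end{remark}

\paragraph{Comparison to inference under exact clustering.}
If at most $\rho N$ subjects are misclustered with probability $1-o(1)$, we may take $\log|\cS|\lesssim1+N\rho\log(eK/\rho)$. Exact clustering is the extreme case $|\cS|=K!$. Corollary~\ref{cor:general} shows that error control degrades gradually as $\cS$ grows. For $d=J\gg N\log^2J$ and bounded leverage, it survives even when $\cS$ contains every labeling.

\paragraph{Comparison to privacy and information bounds.}
Randomized selection is a familiar device \citep{tian}, and Gaussian projections were shown to be differentially private by \citet{blocki}. Privacy does not explain Theorem~\ref{thm:transfer}. Resampling one item typically changes the law of the sketch by a Kullback--Leibler divergence of order $dN^2/J^2$. For $d=J$, this is small only when $J\gg N^2$. In the range $N\ll J\ll N^2$ the sketch carries a diverging amount of information about each item, and the theorem says that none of the prescribed tests can exploit it.

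\paragraph{Idea of the proof.}
Given the other items, the sketch is a Gaussian observation of a low-rank matrix built from the block. We reveal this observation gradually and follow the posterior probability of an event. This is the stochastic localization of \citet{eldan}, in the filtering form of \citet{elalaoui}. Following the mass of a small set along the process goes back to \citet{leevempala}. Here the posterior stays close to a weak quadratic tilt of a product measure. A decomposition due to \citet{bb} then gives dimension-free concentration for it. As a result, the posterior log-probability has volatility at most of order $\sqrt d/J$ times its own size. This is small enough for a union bound over all labelings.

\section{Statistical Inference of $\bT$}\label{sec:inf}

We now consider the DhLCM \eqref{eq:model}. The true number of classes is arbitrary and may be as large as $N$. The analyst uses a fixed number $K\ge2$ of clusters. The constants $K$, $c_0$ and $\alpha\in(0,1)$ are fixed, and $N\to\infty$.

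\subsection{Identifiability and the Test Statistic}

Degrees and item parameters are determined only up to one scale factor per class. \citet{lcg} fix the scale by normalizing the degrees within each class. That convention cannot be implemented when the classes cannot be recovered. We use instead the library-size normalization
\begin{equation}\label{eq:norm}
\frac1J\sum_{j=1}^J\theta_{j,k}=1\quad\text{for all }k,\qquad\text{so that}\quad\omega_i=\frac1J\sum_{j=1}^JP_{i,j}.
\end{equation}
Item $j$ is \emph{null} if $\theta_{j,k}$ does not depend on $k$. Let $J_0$ be the number of null items. Since the data are binary, $\hat\omega_i:=W_{i,i}/J$ is an unbiased sketch-based estimator of $\omega_i$.

For a labeling with clusters $\cC_1,\dots,\cC_K$, written $\tilde s$, and for weights $w\in\R_+^N$, put
\[
\hat\theta_{j,k}=\frac{\sum_{i\in\cC_k}R_{i,j}}{\sum_{i\in\cC_k}w_i},\qquad
\hat v_{j,k}=1\vee\sum_{i\in\cC_k}w_i\hat\theta_{j,k}(1-w_i\hat\theta_{j,k}).
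\]
The Wald statistic for homogeneity is
\begin{equation}\label{eq:T}
T_j(\tilde s,w)=\min_{\vartheta\in\R}\sum_{k=1}^K\frac1{\hat v_{j,k}}\Big(\sum_{i\in\cC_k}(R_{i,j}-\vartheta w_i)\Big)^2 .
\end{equation}
In Algorithm~\ref{alg:main}, $p_j$ is the $\chi^2_{K-1}$ tail probability at $T_j(\hat s,\hat\omega)$. Let $\cS_K$ be the set of labelings whose $K$ clusters all have at least $c_0N$ members. If $\hat s\notin\cS_K$, nothing is rejected.

\subsection{Multiple Testing without Separation}

\begin{theorem}\label{thm:fdr}
Suppose Assumption \ref{as:var} holds and $P_{i,j}\in[c_0,1-c_0]$ for all $i$ and all null $j$. Assume
\begin{equation}\label{eq:regime}
d\ge J,\qquad\log^3J=o(N),\qquad Nd\log^2J=o(J^2).
\end{equation}
Then, uniformly over such models and over all sketch-based clustering rules, Algorithm~\ref{alg:main} has
\[
{\sf FDR}=\alpha\,\frac{J_0}{J}\,\Pp(\hat s\in\cS_K)+o(1).
\]
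The Bonferroni procedure has familywise error rate at most $\alpha+o(1)$.
\end{theorem}

For $d=J$, the last condition in \eqref{eq:regime} is $J\gg N\log^2J$. The theorem includes the case of pure noise, in which the estimated clusters are meaningless. The next result shows that the condition cannot be weakened.

\begin{theorem}\label{thm:lower}
Let the $R_{i,j}$ be independent ${\rm Bernoulli}(1/2)$ variables, $K=2$ and $c_0\le1/4$. Let $N$ be a multiple of $4$, $N\le J\le d$ and $J=o(N\log^2J)$. There is a nearest-centroid rule, depending only on $\mb W$ and returning two clusters of equal size, for which
\[
\Pp\big(\min_jp_j\le\alpha/J\big)\to1 .
\]
Hence the FDR of Algorithm~\ref{alg:main} and the familywise error rate of the Bonferroni procedure tend to one.
\end{theorem}

\subsection{Power}

Suppose now that there are exactly $K$ classes, and let $\sigma_\star=\sigma_K(\bT)$ be the $K$th singular value of $\bT$. Algorithm~\ref{alg:inv} is a sketch-based spectral method. It removes heteroskedasticity through the diagonal of $\mb W^{-1}$, an idea from image factor analysis \citep{guttman,harris}. It then removes the degrees by $\ell_2$ normalization, as in \citet{lcg}.

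\begin{algorithm}[ht]\footnotesize
\caption{Inverse-Gram clustering}\label{alg:inv}
\KwData{Matrix $\mb W$, number of classes $K$}
\KwResult{Labels $\hat s$}
\textbf{Rescaling}: scale $\mb W^{-1}$ symmetrically to have unit diagonal\\
\textbf{Embedding}: take the eigenvectors $\hat{\mb U}\in\R^{N\times K}$ for the $K$ smallest eigenvalues\\
\textbf{$K$-means}: normalize the nonzero rows of $\hat{\mb U}$ to unit length and cluster the rows
\end{algorithm}

\begin{theorem}\label{thm:power}
Assume the conditions of Theorem~\ref{thm:fdr}. Suppose there are $K$ true classes, each of size at least $2c_0N$, and
\begin{equation}\label{eq:snr}
\sigma_\star^2\gg\sqrt{J/N}+J/N^2 .
\end{equation}
Let $\hat s$ be the output of Algorithm~\ref{alg:inv}.
\begin{enumerate}
\item[(a)] With probability $1-O(J^{-10})$, the proportion of misclustered subjects is $O(\zeta^2)$, where
\[
\zeta:=\Big(\sqrt{\frac NJ}+\frac1N\Big)\Big(1+\frac J{N\sigma_\star^2}\Big)\to0 .
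\]
\item[(b)] Let $j$ be an item with $P_{i,j}\in[c_0,1-c_0]$ for all $i$ and $\delta_j:=\max_{k,l}|\theta_{j,k}-\theta_{j,l}|=O(\sqrt{\log J/N})$. Then
\[
\sqrt{T_j(\hat s,\hat\omega)}-\sqrt{T_j(s,\omega)}=o_{\Pp}(1+\sqrt N\delta_j).
\]
\end{enumerate}
\end{theorem}

Part (b) compares our statistic with that of an oracle who knows all labels and degrees. It covers both the $N^{-1/2}$ scale of a single test and the $\sqrt{\log J/N}$ scale of multiple testing. For $J\le N^3$, condition \eqref{eq:snr} is $\sigma_\star^2\gg\sqrt{J/N}$. In two-component Gaussian mixtures with $J\ge N$, this is the order of squared separation at which consistent clustering becomes possible \citep{ndaoud}. For well-conditioned $\bT$ we have $\sigma_\star\asymp\Delta$. In the dense regime \eqref{eq:regime}, condition \eqref{eq:snr} therefore takes the place of the requirement $\Delta^2\gtrsim(J/N)\log^3J$ of \citet{lcg}, and it is needed only for power.

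\section{Discussion}\label{sec-discussion}\label{sec:disc}

Ordinary tests after any clustering of a sketch control the FDR when $J\gg N\log^2J$, and they can fail completely when $J\ll N\log^2J$. Three questions remain open. \emph{First}, the proof needs the randomness of the sketch. We do not know whether Theorem~\ref{thm:fdr} holds for every function of the exact Gram matrix of binary data. \emph{Second}, our constants depend on $c_0$. The correct threshold for sparse data would require concentration bounds that are sensitive to the variance. \emph{Third}, when $J\asymp N$, the posterior law in the proof of Theorem~\ref{thm:transfer} is still explicit given the model parameters. It may be possible to use it to recalibrate the tests.

\newpage
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theequation}{S.\arabic{equation}}
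\renewcommand{\thelemma}{S.\arabic{lemma}}
\section*{Supplementary Material}

Section~\ref{sec:lemmas} states the technical lemmas. Sections~\ref{sec:pf3} and~\ref{sec:pf4} prove the theorems, and Section~\ref{sec:aux} proves the lemmas. The constants $c,C$ may change from line to line. They depend only on $b,c_0$ and on any other quantities declared fixed.

\section{Technical Lemmas}\label{sec:lemmas}

Besides the Hoeffding, Bernstein and Doob inequalities, we use the following known results.
\begin{itemize}
\item[(F1)] If $\mb X\in[0,1]^{N\times b}$ has independent rows and $g$ is convex and $1$-Lipschitz, then $\op{g(\mb X)-\E g(\mb X)}_{\psi_2}\le C$ \citep{talagrand,maurey}.
\item[(F2)] Under a density $e^{-\varphi}$ with $\nabla^2\varphi\succeq\mb I$, every $1$-Lipschitz $g$ has $\op{g-\E g}_{\psi_2}\le C$ \citep{ledoux}.
\item[(F3)] Let $X$ be a centered random vector with $\op{g(X)-\E g(X)}_{\psi_2}\le\kappa$ for all convex $1$-Lipschitz $g$. Then $\op{X^\top\mb MX-\E X^\top\mb MX}_{\psi_1}\le C\kappa^2\fro{\mb M}$ for every matrix $\mb M$ \citep{adamczak}.
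\item[(F4)] Let $z$ be a standardized sum of independent Bernoulli variables with total variance $v\ge1$. Then $\Pp(\pm z\ge x)=\bar\Phi(x)\exp\{O((1+x^3)/\sqrt v)\}$ for $0\le x\le c\sqrt v$, when $v$ is large \citep{feller}.
\item[(F5)] Let $H$ be a square-integrable random vector, $B$ an independent Brownian motion and $Y_t=tH+B_t$. Let $\mu_t$ be the conditional law given $(Y_u)_{u\le t}$. Then $\tilde B_t=Y_t-\int_0^t\mu_u(H)\,du$ is a Brownian motion in the filtration of $Y$. For every bounded $g$ with $(g,H)$ independent of $B$, $d\mu_t(g)=\ip{\Cov_{\mu_t}(g,H)}{d\tilde B_t}$ \citep[Chapter 8]{liptser}.
\end{itemize}

\begin{lemma}\label{lem:gram}
Let $\log J\le N\le J\wedge d$. Each of the following holds with probability $1-O(J^{-10})$.
\begin{enumerate}
\item[(a)] Under Assumptions \ref{as:ind}--\ref{as:var}, $\op{\bS^{-1/2}\mb G\bS^{-1/2}-\mb I}\le C\sqrt{N/J}$.
\item[(b)] If $\mb B_t$ is a standard Brownian motion in $\R^{N\times d}$, then $\sup_{t\le1}\op{\mb B_t\mb B_t^\top-td\,\mb I}\le C\sqrt{Nd}$. In particular, $-C\sqrt{N/d}\,\mb G\preceq\mb W-\mb G\preceq C\sqrt{N/d}\,\mb G$.
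\end{enumerate}
\end{lemma}

In the next two lemmas, $\pi$ is the law of a random matrix $\mb X\in[0,1]^{N\times b}$ with independent rows.

\begin{lemma}\label{lem:tilt}
Let $\mathcal A$ be a self-adjoint operator on $\R^{N\times b}$ with $\op{\mathcal A}\le1/(3b+3)$, and let $\nu\propto e^{\ip{\mb X}{\mathcal A\mb X}/2}\pi$. Then $\op{g-\nu(g)}_{\psi_2(\nu)}\le C$ for every convex $1$-Lipschitz $g$.
\end{lemma}

\begin{lemma}\label{lem:post}
Fix $C_0$. Let $N\le d$, $\eta:=\sqrt{Nd}/J\le c$ and $t\in[0,1]$. Let $\mb T,\mb S$ be symmetric $N\times N$ matrices with $\op{\mb T}\le C_0$ and $\op{\mb S}\le C_0\eta J$. Put
\[
\mb V=\mb T\mb X,\qquad\mb K=(\mb I+t\mb V^\top\mb V/J)^{-1},\qquad\bP=\mb V\mb K\mb V^\top,
\]
and define
\begin{equation}\label{eq:post}
\mu(d\mb X)\propto(\det\mb K)^{d/2}\exp\Big\{\frac1{2J}\ip{\mb S+td\,\mb I}{\bP}\Big\}\pi(d\mb X).
\end{equation}
Then, whenever $\fro{\mb A}\le1$ and $\fro{\mb M}\le1$,
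\[
\Var_\mu\ip{\mb A}{\mb V}\le C,\qquad\op{\ip{\mb M}{\bP-\mu(\bP)}}_{\psi_1(\mu)}\le C\big(1+\fro{\mu(\mb V)}\big).
\]
\end{lemma}

The last lemma concerns the statistic \eqref{eq:T}. Fix an item $j$, a labeling $\tilde s\in\cS_K$ and a number $\theta$ with $\theta\omega_i\in[c_0/2,1-c_0/2]$ for all $i$. Define
\[
v_k=\sum_{i\in\cC_k}\theta\omega_i(1-\theta\omega_i),\qquad
z_k=v_k^{-1/2}\sum_{i\in\cC_k}(R_{i,j}-\theta\omega_i),\qquad
a_k=v_k^{-1/2}\sum_{i\in\cC_k}\omega_i .
\]
Let $z(\tilde s)=(z_k)_{k\le K}$, and let $\Pi(\tilde s)$ be the orthogonal projection of $\R^K$ onto $a^\perp$. Put $\delta=\log J/\sqrt N+\sqrt{N\log J/J}$. Under \eqref{eq:regime}, $\delta\sqrt{\log J}\to0$.

\begin{lemma}\label{lem:wald}
Assume \eqref{eq:regime} and Assumption \ref{as:var}, and fix $C_1$.
\begin{enumerate}
\item[(a)] If $\op{z}\le C_1\sqrt{\log J}$ and $\op{w-\omega}_\infty\le C_1\sqrt{\log J/J}$, then $|\sqrt{T_j(\tilde s,w)}-\op{\Pi z}|\le C\delta$.
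\item[(b)] Let $\mb P_{:,j}=\theta\omega$. Define $x_r$ by $\Pp(\chi_{K-1}\ge x_r)=\alpha r/J$. Uniformly in $j$, $\tilde s$, $r\in[J]$ and $|u|\le C_1\delta$, we have $\Pp(\op{\Pi z}\ge x_r+u)=(1+o(1))\alpha r/J$.
\end{enumerate}
\end{lemma}

\section{Proofs of Results in Section \ref{sec:alg}}\label{sec:pf3}

\subsection{Proof of Theorem \ref{thm:transfer}}

Write $\mb X=\mb R_{:,\cJ}$, let $\pi$ be its law, and put $L=L_\cJ$ and $\eta=\sqrt{Nd}/J$. We apply Lemma~\ref{lem:post} with $|\cJ|$ in place of $b$. Note that $N/J\le\eta\le c$.

\paragraph{Step 1: a Gaussian channel.}
Let $\mb G_-=\mb G-\mb X\mb X^\top$. We have $\mb X\mb X^\top\preceq Nb\,\mb I\preceq C(N/J)\bS$. By Lemma~\ref{lem:gram}(a), $\mb G_-\succeq\bS/2$ with probability $1-O(J^{-10})$. This event depends only on $\mb R_{:,-\cJ}$. We condition on a value of $\mb R_{:,-\cJ}$ for which it holds, which does not change the law of $\mb X$. Put $\mb T=\sqrt J\,\mb G_-^{-1/2}$ and $\mb V=\mb T\mb X$. Then
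\[
\op{\mb T}\le C,\qquad\fro{\mb V}\le C\sqrt N,\qquad\fro{\pi(\mb V)}^2\le2L .
\]

Let $\bxi$ consist of the rows of $\bX$ indexed by $\cJ$, and put $\mb H=\mb V\bxi/\sqrt J$. Then $\mb G_-^{-1/2}\mb Y=\mb H+\mb B_1$, where $\mb B_1$ is an $N\times d$ standard Gaussian matrix independent of $(\mb X,\bxi)$. Extend $\mb B_1$ to a Brownian motion independent of $(\mb X,\bxi)$, and set
\[
\mb Y_t=t\mb H+\mb B_t,\qquad\mb S_t=\mb Y_t\mb Y_t^\top-td\,\mb I .
\]
Let $\mu_t$ be the posterior given $(\mb Y_u)_{u\le t}$. Its density with respect to the prior is proportional to $\exp(\ip{\mb Y_t}{\mb H}-t\fro{\mb H}^2/2)$. In particular, $\mu_1$ is the conditional law given $(\mb Y,\mb R_{:,-\cJ})$.

Integrating out the Gaussian matrix $\bxi$ shows that the $\mb X$-marginal of $\mu_t$ is \eqref{eq:post} with $\mb S=\mb S_t$. It also gives $\E[\mb H\mid\mb X,\mb Y_t]=\bP_t\mb Y_t/J$, where $\bP_t$ is the matrix $\bP$ of Lemma~\ref{lem:post} at time $t$. By (F5), every bounded $g(\mb X)$ satisfies
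\begin{equation}\label{eq:filter}
d\mu_t(g)=\frac1J\ip{\Cov_{\mu_t}(g,\bP_t)\,\mb Y_t}{d\tilde{\mb B}_t}.
\end{equation}

\paragraph{Step 2: the posterior stays in the range of Lemma~\ref{lem:post}.}
With probability $1-O(J^{-10})$, we have $\fro{\bxi}\le C\sqrt d$ and $\sup_{t\le1}\fro{\mb B_t\bxi^\top}\le C\sqrt{Nd}$. For the second bound, condition on $\bxi$ and apply Doob's inequality to each of the at most $b$ columns. Expanding $\mb S_t$ and using Lemma~\ref{lem:gram}(b) gives
\[
\sup_{t\le1}\op{\mb S_t}\le C\big(\sqrt{Nd}+\sqrt{N/J}\sqrt{Nd}+Nd/J\big)<C_0\eta J
\]
with probability $1-O(J^{-10})$, for a constant $C_0\ge\op{\mb T}$.

Let $\tau$ be the minimum of $1$ and the first time at which $\op{\mb S_t}\ge C_0\eta J$ or $\fro{\mu_t(\mb V)}\ge2\sqrt L$. This is a stopping time for the observations. For $t\le\tau$, we have $\op{\mb Y_t}^2\le d+C_0\sqrt{Nd}\le Cd$, and Lemma~\ref{lem:post} gives
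\begin{equation}\label{eq:psi1}
\op{\ip{\mb M}{\bP_t-\mu_t(\bP_t)}}_{\psi_1(\mu_t)}\le C\sqrt L\qquad\text{whenever }\fro{\mb M}\le1 .
\end{equation}
Take $g=\ip{\mb A}{\mb V}$ with $\fro{\mb A}=1$. By Cauchy--Schwarz and Lemma~\ref{lem:post}, $\fro{\Cov_{\mu_t}(g,\bP_t)}\le C\sqrt L$. Hence, by \eqref{eq:filter}, the martingale $\mu_{t\wedge\tau}(g)$ has quadratic variation at most $CLd/J^2$.

A continuous martingale started at zero with quadratic variation at most $q$ exceeds $u$ in absolute value with probability at most $2e^{-u^2/(2q)}$. A union bound over a $1/2$-net of size at most $5^{Nb}$ therefore yields
\[
\sup_{t\le\tau}\fro{\mu_t(\mb V)-\pi(\mb V)}\le C\eta\sqrt L<(2-\sqrt2)\sqrt L
\]
with probability $1-O(J^{-10})$. By continuity, $\Pp(\tau=1)\ge1-O(J^{-10})$.

\paragraph{Step 3: following one test.}
Fix $f\in\mathcal F$ and put $\ell_t=\log(e/\mu_t(f))\ge1$. By \eqref{eq:filter} and It\^o's formula,
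\[
d\ell_t=-\ip{\boldsymbol\Gamma_t}{d\tilde{\mb B}_t}+\tfrac12\fro{\boldsymbol\Gamma_t}^2\,dt,\qquad
\boldsymbol\Gamma_t=\frac1J\big(\mu_t^f(\bP_t)-\mu_t(\bP_t)\big)\mb Y_t ,
\]
where $\mu_t^f=f\mu_t/\mu_t(f)$. Since $f\le1$, Jensen's inequality shows that any $g$ with $\op g_{\psi_1(\mu_t)}\le\kappa$ satisfies
\[
\exp\{\mu_t^f(|g|)/\kappa\}\le\mu_t^f(e^{|g|/\kappa})\le2/\mu_t(f).
\]
Apply this to \eqref{eq:psi1} and take the supremum over $\mb M$. For $t\le\tau$ we obtain
\[
\fro{\boldsymbol\Gamma_t}\le\gamma\ell_t,\qquad\gamma:=C\sqrt{Ld}/J,\qquad\gamma\sqrt h=C\epsilon .
\]

Stop the process at $\tau$, or earlier if $\ell_t$ reaches $2\ell_0$. The martingale part has quadratic variation at most $4\gamma^2\ell_0^2$. It therefore stays below $10\gamma\sqrt h\,\ell_0$ in absolute value, except with probability $2e^{-12h}$. Since $\ell_0\le1+h\le2h$, the drift is at most $2\gamma^2\ell_0^2\le4\gamma^2h\,\ell_0$. Up to the stopping time we thus have $|\ell_t-\ell_0|\le C\epsilon\ell_0<\ell_0$, so the level $2\ell_0$ is not reached. A union bound over $\mathcal F$ costs at most $2e^{-11h}\le2J^{-11}$. On $\{\tau=1\}$, the bound at $t=1$ is \eqref{eq:transfer}. \hfill$\square$

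\subsection{Proof of Corollary \ref{cor:general}}

We may condition on the auxiliary randomness of the rule, here and below. Let $m\le J$ be the number of blocks and put $t_r=\alpha r/m$. For a block $\cJ$, apply Theorem~\ref{thm:transfer} with $h=\log|\cS|+3\log J$ to the functions
\[
f=\II\{p_\cJ(a)\le t_r\}\vee(t_r/J),\qquad r\in[m],\quad H_\cJ(a)\text{ true}.
\]
They satisfy $J^{-3}\le\E f\le t_r(1+1/J)$. Also $1/J\le\epsilon$. Hence, with probability $1-O(J^{-10})$,
\begin{equation}\label{eq:super}
\Pp\big(p_\cJ(a)\le t_r\mid\mb Y,\mb R_{:,-\cJ}\big)\le t_r\,e^{C\epsilon\log J}\quad\text{for all such }a,r .
\end{equation}

Let $\hat r$ be the number of BH rejections, and let $\hat r_\cJ\ge1$ be that number when the $p$-value of block $\cJ$ is replaced by zero. The standard leave-one-out identity for BH is
\begin{equation}\label{eq:loo}
\frac{\II\{\cJ\text{ is rejected}\}}{\hat r\vee1}=\frac{\II\{p_\cJ(\hat a)\le t_{\hat r_\cJ}\}}{\hat r_\cJ}.
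\end{equation}
Both $\hat a$ and $\hat r_\cJ$ are functions of $(\mb Y,\mb R_{:,-\cJ})$. By \eqref{eq:super}, each block contributes at most $(\alpha/m)e^{C\epsilon\log J}+O(J^{-10})$ to the FDR. Summing over blocks proves the first claim. The Bonferroni bound follows from \eqref{eq:super} with $r=1$. \hfill$\square$

\section{Proofs of Results in Section \ref{sec:inf}}\label{sec:pf4}

Assumption~\ref{as:var} and \eqref{eq:norm} give $c_0\le\omega_i\le1$. Given $\mb R$, the variable $\hat\omega_i$ is $J^{-1}\sum_jR_{i,j}$ times a $\chi^2_d/d$ variable. For $N\le J\le d$, the event
\begin{equation}\label{eq:omega}
\op{\hat\omega-\omega}_\infty\le C\sqrt{\log J/J}
\end{equation}
therefore has probability $1-O(J^{-10})$. It depends only on $\mb Y$.

Since $\omega=\mb P\mb 1/J$, we have $\omega\omega^\top\preceq\mb P\mb P^\top/J\preceq\bS/J$, and hence $J\omega^\top\bS^{-1}\omega\le1$. For any item, put $\delta_j=\max_{k,l}|\theta_{j,k}-\theta_{j,l}|$. Then $\op{\mb P_{:,j}-\theta_{j,1}\omega}^2\le N\delta_j^2$ and $\theta_{j,1}\le1/c_0$, so
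\begin{equation}\label{eq:lev}
L_{\{j\}}\le C(1+N\delta_j^2).
\end{equation}

\subsection{Proof of Theorem \ref{thm:fdr}}

Fix a null item $j$, take $\theta=\theta_{j,1}$ and put $t_r=\alpha r/J$. By Hoeffding's inequality, we can choose $C_1$ so that $\Pp(\op{z(\tilde s)}>C_1\sqrt{\log J})\le J^{-10}$ for every $\tilde s\in\cS_K$. Take $C_1$ at least as large as the constant in \eqref{eq:omega}. With $C$ from Lemma~\ref{lem:wald}(a), define
\begin{align*}
E^+_{\tilde s,r}&=\{\op{\Pi z}\ge x_r-C\delta\}\cup\{\op z>C_1\sqrt{\log J}\},\\
E^-_{\tilde s,r}&=\{\op{\Pi z}\ge x_r+C\delta\}\cap\{\op z\le C_1\sqrt{\log J}\}.
\end{align*}
These events depend only on $\mb R_{:,j}$. By Lemma~\ref{lem:wald}(b), each has probability $(1+o(1))t_r$, uniformly. By Lemma~\ref{lem:wald}(a), on the event \eqref{eq:omega} and when $\hat s\in\cS_K$,
\[
\II(E^-_{\hat s,r})\le\II\{p_j\le t_r\}\le\II(E^+_{\hat s,r}).
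\]

Apply Theorem~\ref{thm:transfer} to these at most $2JK^N$ events with $h=N\log K+2\log J$. The leverage is bounded by \eqref{eq:lev}, so $\epsilon\log J\le C\sqrt{Nd}\log J/J\to0$. Consequently, with probability $1-O(J^{-10})$, either $\hat s\notin\cS_K$ or
\[
\Pp(p_j\le t_r\mid\mb Y,\mb R_{:,-j})=(1+o(1))\,t_r\qquad\text{for all }r\in[J].
\]
The $o(1)$ term is deterministic and uniform in $j$.

The other $p$-values are functions of $(\mb Y,\mb R_{:,-j})$, because $\hat s$ and $\hat\omega$ are functions of $\mb Y$. By \eqref{eq:loo}, item $j$ contributes $(1+o(1))(\alpha/J)\Pp(\hat s\in\cS_K)+O(J^{-10})$ to the FDR. Summing over null items gives the formula for the FDR. The case $r=1$ gives the Bonferroni bound. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:lower}}

\paragraph{The rule.}
Let $N=4n$. Give the first $n$ subjects the label $+1$ and the next $n$ the label $-1$. Divide the remaining subjects into $n$ fixed pairs. For the $l$th pair $(i,i')$, set $\hat s_i=-\hat s_{i'}=\varsigma_l$, where
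\[
\varsigma_l=\sign\sum_{m\le2n}\hat s_m(W_{i,m}-W_{i',m})
\]
and ties are resolved as $+1$. This assigns the pair to the two seed centroids at the smaller total squared distance.

Define the following vectors in $\R^J$:
\[
A=\sum_{m\le2n}\hat s_m\mb R_{m,:},\qquad\beta=\bX\bX^\top A/d,\qquad D_l=\mb R_{i,:}-\mb R_{i',:},\qquad\tilde D_l=\varsigma_lD_l .
\]
Then $\varsigma_l=\sign\ip{D_l}{\beta}$, and
\[
\Delta_j:=\sum_{i\le N}\hat s_iR_{i,j}=A_j+\sum_{l\le n}\tilde D_{l,j}.
\]
The entries of the $D_l$ are independent copies of a variable $D$ that takes the values $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. The $A_j$ are independent sums of $n$ such copies. Given $(A,\bX)$, the $\tilde D_l$ are independent. Each has density $1+\sign\ip{\cdot}{\beta}$ with respect to the law of $D_l$, where now $\sign0=0$.

Let $x_1$ solve $2\bar\Phi(x_1)=\alpha/J$, and put $x=x_1+1/\log J$, so that $x\asymp\sqrt{\log J}$. We claim that
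\begin{equation}\label{eq:claim}
\Pp\big(\max_j\Delta_j\ge x\sqrt n\big)\to1 .
\end{equation}

\paragraph{Step 1: the vector $\beta$.}
Condition on $A\ne0$, and put $e=A/\op A$ and $y=\bX^\top e$. Splitting $\bX$ along $e$ and $e^\perp$ gives
\[
\beta=\frac{\op y^2-\op y\ip ge}{d}\,A+\frac{\op y\op A}{d}\,g .
\]
Here $y\sim N(0,\mb I_d)$ and $g\sim N(0,\mb I_J)$ are independent of each other and of $A$; the component of $g$ along $e$ is auxiliary. The coefficient of $A$ tends to one in probability, and $d\ge J$. With probability $1-o(1)$, therefore, $\op\beta\le C\sqrt{nJ}$, and $\beta_j\ge A_j/2$ whenever $A_j\ge0$ and $g_j\ge0$. Define
\[
I=\{j:\ A_j\ge x\sqrt n/4,\ \beta_j\ge A_j/2\}.
\]

\paragraph{Step 2: conditional exceedance probabilities.}
Fix $j\in I$ and put $S_l=\sum_{k\ne j}\beta_k\tilde D_{l,k}$. Condition on $(A,\bX)$ and on all $\tilde D_{l,k}$ with $k\ne j$. Let $\mu_j$ be the conditional probability that $\Delta_j\ge x\sqrt n$.

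The $\tilde D_{l,j}$ are conditionally independent, with mass at $u$ proportional to $\Pp(D=u)(1+\sign(S_l+\beta_ju))$. The second factor is nondecreasing in $u$, so $\tilde D_{l,j}$ stochastically dominates $D$. If $|S_l|<\beta_j$, there is no mass at $-1$, and $\tilde D_{l,j}$ dominates $D+\II\{D=-1\}$. Let $F_j=\#\{l:|S_l|<\beta_j\}$, and let $A'$ be an independent copy of $A_1$. A Chernoff bound for the ${\rm Binomial}(F_j,1/4)$ distribution gives
\begin{equation}\label{eq:muj}
\mu_j\ge\Pp\big(A'\ge x\sqrt n-A_j-F_j/8\mid A_j,F_j\big)-e^{-F_j/32}.
\end{equation}

Given $(A,\bX)$, the $|S_l|$ are independent. Each has the law of $|U-U'|$, where $U,U'$ are independent and identically distributed with variance at most $\op\beta^2/4$. With probability at least $3/4$, $U$ lies within $\op\beta$ of its mean. Cover this range by at most $3\op\beta/\beta_j$ disjoint half-open intervals of length $\beta_j$. By Cauchy--Schwarz, $U$ and $U'$ fall in the same interval with probability at least $c\beta_j/\op\beta$. On the event of Step~1, this is at least $cx/\sqrt J$.

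For large $N$ we have $n/\sqrt J\ge\sqrt J/\log^2J$. A Chernoff bound and a union bound show that, with probability $1-o(1)$,
\[
F_j\ge8\rho\sqrt n\quad\text{for all }j\in I,\qquad\rho:=cx\sqrt{n/J}\le x/2 .
\]
On this event, the last terms of \eqref{eq:muj} sum to $o(1)$.

\paragraph{Step 3: an exceedance occurs.}
Put $\psi(a)=\Pp(A'\ge(x-\rho)\sqrt n-a)$. By Steps 1 and 2, with probability $1-o(1)$,
\[
\sum_{j\in I}\mu_j\ge\sum_{j=1}^J\II\{A_j\ge x\sqrt n/4,\ g_j\ge0\}\,\psi(A_j)-o(1).
\]
The summands on the right are independent and lie in $[0,1]$. If $A_1+A'\ge(x-\rho)\sqrt n$ and $A_1\ge A'$, then $A_1\ge x\sqrt n/4$. Also, $A_1+A'$ is a centered binomial variable with variance $n$. By symmetry and (F4), the sum on the right has mean at least
\[
\frac J4\Pp\big(A_1+A'\ge(x-\rho)\sqrt n\big)=(1+o(1))\frac J4\bar\Phi(x-\rho)
\ge(1+o(1))\frac\alpha8\exp\Big\{\Big(\rho-\frac1{\log J}\Big)\frac x2\Big\}.
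\]
This diverges, because $\rho x\asymp\sqrt{N/J}\log J\to\infty$. The variance of the sum is at most its mean, so $\sum_{j\in I}\mu_j\to\infty$ in probability.

Let $M$ count the $j\in I$ with $\Delta_j\ge x\sqrt n$, and let $M_{-j}$ be the same count with $j$ omitted. Then
\[
1\ge\Pp(M=1)=\E\sum_{j\in I}\II\{M_{-j}=0\}\mu_j\ge\E\Big[\II\{M=0\}\sum_{j\in I}\mu_j\Big].
\]
Hence $\Pp(M=0)\to0$, which proves \eqref{eq:claim}. Replacing $\mb R$ by $\mb 1\mb 1^\top-\mb R$ preserves $\hat s$ and negates every $\Delta_j$. So $\Pp(\min_j\Delta_j\le-x\sqrt n)\to1$ as well.

\paragraph{Step 4: the Wald statistic.}
Let $O_\pm$ and $w_\pm$ be the sums of $R_{i,j}$ and of $\hat\omega_i$ over the two clusters. On the event \eqref{eq:omega}, $w_\pm=n(1+O(\sqrt{\log J/J}))$. The two variance estimates satisfy $\hat v_\pm\le n/2$. For $K=2$,
\[
\sqrt{T_j}=\frac{|O_+/w_+-O_-/w_-|}{\sqrt{\hat v_+/w_+^2+\hat v_-/w_-^2}},
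\]
and
\[
\frac{O_+}{w_+}-\frac{O_-}{w_-}=\frac{\Delta_j}2\Big(\frac1{w_+}+\frac1{w_-}\Big)+\frac{O_++O_-}2\Big(\frac1{w_+}-\frac1{w_-}\Big).
\]
The sign of the last term does not depend on $j$. By Step~3, with probability $1-o(1)$ there is an item with $|\Delta_j|\ge x\sqrt n$ for which the two terms do not have opposite signs. For that item, $\sqrt{T_j}\ge x(1-O(\sqrt{\log J/J}))\ge x_1$, that is, $p_j\le\alpha/J$. All items are null, so both error rates tend to one. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:power}}

\paragraph{Part (a).}
Let $\mb Z\in\{0,1\}^{N\times K}$ be the membership matrix and $\boldsymbol\Omega={\rm diag}(\omega)$. The columns of $\mb D^{-1/2}\boldsymbol\Omega\mb Z$ are orthogonal, with squared norms of order $N/J$. Normalize them to obtain $\mb U$. The $i$th row of $\mb U$ is a positive multiple of the $i$th row of $\mb Z$, with norm of order $N^{-1/2}$. Since $\mb P=\boldsymbol\Omega\mb Z\bT^\top$,
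\[
\mb D^{-1/2}\bS\mb D^{-1/2}=\mb I+\mb U\boldsymbol\Lambda\mb U^\top,\qquad\boldsymbol\Lambda\succeq c(N\sigma_\star^2/J)\mb I .
\]
The inverse is $\mb I-\mb U\mb M\mb U^\top$, where $\mb M=\boldsymbol\Lambda(\mb I+\boldsymbol\Lambda)^{-1}$ satisfies $c(1+J/(N\sigma_\star^2))^{-1}\mb I\preceq\mb M\preceq\mb I$. By Lemma~\ref{lem:gram}, with probability $1-O(J^{-10})$,
\[
\op{\mb D^{1/2}\mb W^{-1}\mb D^{1/2}-(\mb I-\mb U\mb M\mb U^\top)}\le C\sqrt{N/J}.
\]
The diagonal entries of $\mb D^{1/2}\mb W^{-1}\mb D^{1/2}$ are thus $1+O(\sqrt{N/J}+1/N)$. Scaling this matrix to unit diagonal gives the matrix of Algorithm~\ref{alg:inv}, which is therefore within $C(\sqrt{N/J}+1/N)$ of $\mb I-\mb U\mb M\mb U^\top$. The Davis--Kahan theorem \citep{yws} gives $\fro{\hat{\mb U}-\mb U\mb O}\le C\zeta$ for some orthogonal $\mb O$.

The rest is the standard $K$-means argument \citep{leirinaldo}. Row normalization satisfies $\op{x/\op x-y/\op y}\le2\op{x-y}/\op y$. Hence the normalized matrix is within $C\sqrt N\zeta$ of $\mb Z\mb O$ in Frobenius norm. By optimality of $K$-means, so is the matrix of fitted centers. All but $CN\zeta^2$ subjects therefore have a fitted center at distance less than $1/\sqrt2$ from their row of $\mb Z\mb O$, and every class contains such a subject. The $K$ distinct rows of $\mb Z\mb O$ are $\sqrt2$ apart. Each of the $K$ fitted centers is thus close to exactly one of them, and these subjects are correctly clustered.

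\paragraph{Part (b).}
The statistic is invariant under relabeling. By part (a), we may therefore assume that $\hat s$ belongs, with probability $1-o(1)$, to the set $\cS'$ of labelings that differ from $s$ in at most $\rho N$ places. Here $\rho=C\zeta^2\to0$, and $\cS'\subset\cS_K$ for large $N$.

Fix $u>0$. For $\tilde s\in\cS'$, let $E_{\tilde s}$ be the event that
\[
\max_{k\le K}\Big|\sum_i(\II\{\tilde s_i=k\}-\II\{s_i=k\})(R_{i,j}-P_{i,j})\Big|>u\sqrt N .
\]
Chebyshev's inequality gives $\Pp(E_{\tilde s})\le K\rho/u^2$. Apply Theorem~\ref{thm:transfer} to the functions $\II(E_{\tilde s})\vee J^{-1}$ with $h=N\log K+\log J$. By \eqref{eq:lev}, $L_{\{j\}}\le C\log J$, so $\epsilon\to0$. We obtain $\Pp(\hat s\in\cS',\,E_{\hat s})\to0$.

Take $\theta=\theta_{j,1}$ in the definition of $z$. Moving $\rho N$ subjects changes each sum $\sum_{i\in\cC_k}(P_{i,j}-\theta\omega_i)$ by at most $\rho N\delta_j$. It changes $v_k$ and $a_k$ by factors $1+O(\rho)$. Since $u$ is arbitrary,
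\[
\op{z(s)}=O_{\Pp}(1+\sqrt N\delta_j),\quad\op{z(\hat s)-z(s)}=o_{\Pp}(1+\sqrt N\delta_j),\quad\op{\Pi(\hat s)-\Pi(s)}=o_{\Pp}(1).
\]
Because $\sqrt N\delta_j=O(\sqrt{\log J})$, the hypotheses of Lemma~\ref{lem:wald}(a) hold with probability $1-o(1)$ for both $(\hat s,\hat\omega)$ and $(s,\omega)$, for a large fixed $C_1$. The claim follows. \hfill$\square$

\section{Auxiliary Proofs of Lemmas}\label{sec:aux}

\subsection{Proof of Lemma \ref{lem:gram}}

For (a), put $\mb E=\mb R-\mb P$. Fix a unit vector $y$ and let $a=\bS^{-1/2}y$. Then $\op a^2\le1/(c_0J)$ and $\op{\mb P^\top a}\le1$. We have
\[
a^\top(\mb G-\bS)a=2a^\top\mb E\mb P^\top a+\sum_\cJ\big(\op{\mb E_{:,\cJ}^\top a}^2-\E\op{\mb E_{:,\cJ}^\top a}^2\big).
\]
The first term is a sum of independent bounded terms indexed by $(i,\cJ)$, and its $\psi_2$ norm is at most $C/\sqrt J$. The second is a sum of at most $J$ independent centered terms, each with $\psi_1$ norm at most $C/J$. By Bernstein's inequality, both are at most $C\sqrt{N/J}$ in absolute value, except with probability $4e^{-13N}$. A union bound over a $1/4$-net of size $9^N$ proves (a), since $N\ge\log J$.

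For (b), the process $\op{\mb B_t^\top y}^2-td$ is a martingale with terminal law $\chi^2_d-d$. Doob's inequality for its exponentials shows that its supremum obeys the Chernoff bound of the terminal value. It is therefore at most $C\sqrt{Nd}$ in absolute value, except with probability $2e^{-13N}$. The same net completes the proof. Given $\mb R$, the matrix $\mb W$ has the law of $\mb G^{1/2}\mb B_1\mb B_1^\top\mb G^{1/2}/d$, which gives the last claim. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:tilt}}

We use the decomposition of \citet{bb}. Let $\kappa=1/(3b+3)$ and $\mathcal A'=\mathcal A+2\kappa\,\mathrm{Id}$, whose spectrum lies in $[\kappa,3\kappa]$. For $\mb H\in\R^{N\times b}$, put
\[
\pi_{\mb H}=e^{\ip{\mb H}{\mb X}-\kappa\fro{\mb X}^2-\Lambda(\mb H)}\pi,
\]
where $\Lambda(\mb H)$ is the log-normalizer. Under $\pi_{\mb H}$ the rows are independent, so $\nabla^2\Lambda=\Cov_{\pi_{\mb H}}(\mb X)\preceq b\,\mathrm{Id}$. The Gaussian moment generating function gives
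\[
\nu=\int\pi_{\mb H}\,m(d\mb H),\qquad m(d\mb H)\propto\exp\big\{-\tfrac12\ip{\mb H}{\mathcal A'^{-1}\mb H}+\Lambda(\mb H)\big\}\,d\mb H .
\]
The negative log-density of $m$ has Hessian at least $(b+1)\mathrm{Id}-b\,\mathrm{Id}=\mathrm{Id}$.

By (F1), $g-\pi_{\mb H}(g)$ has $\psi_2$ norm at most $C$ under every $\pi_{\mb H}$. The gradient of $\mb H\mapsto\pi_{\mb H}(g)$ is $\Cov_{\pi_{\mb H}}(g,\mb X)$, whose norm is at most $C$ by Cauchy--Schwarz. By (F2), $\pi_{\mb H}(g)-\nu(g)$ has $\psi_2$ norm at most $C$ under $m$. Adding the two bounds proves the lemma. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:post}}

\paragraph{Step 1: comparison with a quadratic tilt.}
Let $q(\mb X)=(\mb Q_1,\mb Q_2)$, where $\mb Q_1=\mb V^\top\mb V$ and $\mb Q_2=\mb V^\top\mb S\mb V/(\eta J)$. Let $\mathcal Q$ be the convex hull of the image of $[0,1]^{N\times b}$ under $q$. It is compact. On $\mathcal Q$, we have $\mb Q_1\succeq0$ and $\op{\mb Q_1},\op{\mb Q_2}\le CN$. Up to a constant, the log-density in \eqref{eq:post} is
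\[
\phi(q)=\frac\eta2\tr\big[(\mb I+t\mb Q_1/J)^{-1}\mb Q_2\big]+\frac d2\,\varphi(t\mb Q_1/J),\qquad
\varphi(\mb N)=-\tr(\mb I+\mb N)^{-1}-\log\det(\mb I+\mb N).
\]
For $\mb N\succeq0$, the gradient of $\varphi$ is $-\mb N(\mb I+\mb N)^{-2}$ and its Hessian is bounded. The second term of $\phi$ thus has gradient $O(dN/J^2)=O(\eta^2)$ and Hessian $O(d/J^2)=O(\eta^2/N)$. Since $N\le J$, the first term has gradient $O(\eta)$ and Hessian $O(\eta/J)$. Hence
\[
\op{\nabla\phi}\le C\eta,\qquad\op{\nabla^2\phi}\le C\eta/N\qquad\text{on }\mathcal Q .
\]

For $q^0\in\mathcal Q$, let $\nu_{q^0}\propto\exp\ip{\nabla\phi(q^0)}{q(\mb X)}\,\pi$. The exponent is a quadratic form in $\mb X$ of operator norm at most $C\eta$, so Lemma~\ref{lem:tilt} applies when $\eta\le c$. The map $q^0\mapsto\nu_{q^0}(q)$ is continuous from $\mathcal Q$ to itself. By Brouwer's theorem it has a fixed point $q^0=(\mb Q_1^0,\mb Q_2^0)$. Write $\nu=\nu_{q^0}$.

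Each of the at most $2b^2$ coordinates of $q$ is a quadratic form in $\mb X$ of bounded operator norm. On the cube it is a difference of two convex $C\sqrt N$-Lipschitz functions. Each of these extends to the whole space, with the same properties, as the supremum of its tangent planes. Lemma~\ref{lem:tilt} therefore gives
\begin{equation}\label{eq:q}
\big\|\,\op{q-q^0}\,\big\|_{\psi_2(\nu)}\le C\sqrt N .
\end{equation}
The Taylor remainder $r=\phi(q)-\phi(q^0)-\ip{\nabla\phi(q^0)}{q-q^0}$ satisfies $|r|\le C\eta\op{q-q^0}^2/N$. By \eqref{eq:q}, $\nu(e^{2|r|})\le2$ when $\eta\le c$, and then $\nu(e^r)\ge1/\nu(e^{|r|})\ge2^{-1/2}$. Since $d\mu/d\nu=e^r/\nu(e^r)$,
\[
\nu\big((d\mu/d\nu)^2\big)\le4 .
\]
By Cauchy--Schwarz, $\op g_{\psi_a(\mu)}\le C\op g_{\psi_a(\nu)}$ for $a=1,2$ and every $g$.

\paragraph{Step 2: the two bounds.}
Put $\bar{\mb V}=\nu(\mb V)$. By Lemma~\ref{lem:tilt}, $\ip{\mb A}{\mb V-\bar{\mb V}}$ has bounded $\psi_2$ norm under $\nu$, hence under $\mu$. This proves the variance bound. It also gives $\fro{\mu(\mb V)-\bar{\mb V}}\le C$.

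We may take $\mb M$ symmetric. With $\mb K_0=(\mb I+t\mb Q_1^0/J)^{-1}$,
\[
\ip{\mb M}{\bP}=\tr(\mb K_0\mb V^\top\mb M\mb V)+\tr\big((\mb K-\mb K_0)\mb V^\top\mb M\mb V\big).
\]
Expand the first term around $\bar{\mb V}$. Its quadratic part has a coefficient operator of Frobenius norm at most $C$. Its linear part has a coefficient of norm at most $C\fro{\bar{\mb V}}$. By (F3) and Lemma~\ref{lem:tilt}, the first term differs from a constant by a variable of $\psi_1(\nu)$ norm at most $C(1+\fro{\bar{\mb V}})$.

For the second term, the resolvent identity gives $\op{\mb K-\mb K_0}\le\op{q-q^0}/J$. That term is therefore at most
\[
\frac{C\sqrt N}{J}\,\op{q-q^0}\,\fro{\mb M\mb V}
\]
in absolute value. The function $\fro{\mb M\mb V}$ is convex and $C$-Lipschitz in $\mb X$. The covariance operator of $\mb V$ under $\nu$ is bounded, so $\nu(\fro{\mb M\mb V}^2)\le\fro{\bar{\mb V}}^2+C$. Hence $\fro{\mb M\mb V}$ has $\psi_2(\nu)$ norm at most $C(1+\fro{\bar{\mb V}})$. Together with \eqref{eq:q}, this bounds the $\psi_1(\nu)$ norm of the second term by $C(N/J)(1+\fro{\bar{\mb V}})$. Passing from $\nu$ to $\mu$ and centering under $\mu$ completes the proof. \hfill$\square$

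\subsection{Proof of Lemma \ref{lem:wald}}

For (a), let $\rho=\sqrt{\log J/N}\to0$, and define
\[
\hat z_k=\hat v_{j,k}^{-1/2}\sum_{i\in\cC_k}(R_{i,j}-\theta w_i),\qquad\hat a_k=\hat v_{j,k}^{-1/2}\sum_{i\in\cC_k}w_i .
\]
Then $\sqrt{T_j(\tilde s,w)}=\op{\hat\Pi\hat z}$, where $\hat\Pi$ projects onto $\hat a^\perp$. We have $v_k\asymp N$, and the hypotheses give $|\hat\theta_{j,k}-\theta|\le C\rho$. Hence $\hat v_{j,k}/v_k$ and $\hat a_k/a_k$ are both $1+O(\rho)$. It follows that
\[
\op{\hat\Pi-\Pi}\le C\rho,\qquad\op{\hat z-z}\le C\rho\op z+C\sqrt N\op{w-\omega}_\infty\le C\delta .
\]
Since $\rho\op z\le C\delta$, this proves (a).

For (b), the $z_k$ are independent standardized Bernoulli sums with $v_k\asymp N$. The normal hazard rate is at least $c(1+x)$ for $x\ge-1$. By (F4), therefore,
\[
\Phi(x-\delta')\le\Pp(z_k\le x)\le\Phi(x+\delta')\qquad\text{for }|x|\le6\sqrt{\log J},\quad\delta':=C\log J/\sqrt N .
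\]
The quantile coupling gives a vector $g\sim N(0,\mb I_K)$ with $|z_k-g_k|\le\delta'$ whenever $|g_k|\le5\sqrt{\log J}$. Thus $\op{\Pi z}$ is within $C\delta$ of $\op{\Pi g}\sim\chi_{K-1}$, except with probability $O(J^{-10})$.

The thresholds satisfy $c\le x_r\le C\sqrt{\log J}$, and near this range the hazard rate of $\chi_{K-1}$ is $O(\sqrt{\log J})$. Since $\delta\sqrt{\log J}\to0$, a shift of order $\delta$ changes the tail probability $\alpha r/J$ by a factor $1+o(1)$. This proves (b). \hfill$\square$

\end{document}
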